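\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\sZ{{}^{*}{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\fc{{\mathfrak c}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sgn}{sgn}

\title{The partial rigidity rates of substitution subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The partial rigidity rate of a measure preserving system is the largest
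proportion of every set that returns to that set along a common sequence of
times. We determine the values of this invariant on primitive substitution
subshifts. They are exactly the numbers in $(0,1]$ that are the upper limit of a
computable sequence of rationals, and each such number below $1$ is attained by
a weakly mixing substitution. In particular, the rate of a substitution can be
any algebraic number in $(0,1]$, it can be transcendental, and it can be
uncomputable. The proof encodes Diophantine equations in the lengths of the
iterated images of the letters.
\end{abstract}

\maketitle

\section{Introduction}

Partial rigidity, which goes back to Friedman \cite{Fr} and King \cite{Ki}, is
the usual reason why a system of low complexity fails to be mixing. This is the
case for substitution subshifts \cite{DK,Da} and, more generally, for all
subshifts of non-superlinear word complexity \cite{Cr}.

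A number $\delta\geq0$ is a \emph{constant of partial rigidity} of a measure
preserving system $(X,\mu,T)$ if some increasing sequence $(n_k)$ satisfies
\[
 \liminf_{k\to\infty}\mu(A\cap T^{-n_k}A)\geq\delta\mu(A)
 \qquad\text{for all measurable }A .
\]
The supremum of these constants is an isomorphism invariant, the \emph{partial
rigidity rate}. A primitive substitution $\sigma$ defines a uniquely ergodic
subshift, and we write $\delta_\sigma$ for its rate.

Donoso, Maass and Radi\'c \cite{DMR} expressed the rate in terms of
Kakutani--Rokhlin towers, showed that it is $2/3$ for the Thue--Morse
substitution, and found substitutions whose rates accumulate at $1$. Every number
in $[0,1]$ is the rate of some system \cite{Fr,DMR}, but there are only countably
many substitutions, and \cite[Question 7.20]{DMR} asks about the values that they
take. Radi\'c \cite{R1} used the known examples to build minimal subshifts
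carrying several rates, and drew attention to the lack of irrational,
algebraically independent and weakly mixing examples in this setting. The
strongest result on the set of values that we know is his recent theorem
\cite{R2} that the rates of constant-length substitutions are dense in $[0,1]$.
See also \cite{HS} for a criterion ensuring $\delta_\sigma<1$.

We determine the set of rates of all primitive substitutions. A real number is a
\emph{$\Pi_2$ number} if it equals $\limsup_k\alpha_k$ for a computable sequence
of rationals $(\alpha_k)$; see \cite{ZW}.

\begin{theorem}\label{main}
A real number is the partial rigidity rate of a primitive substitution subshift
if and only if it is a $\Pi_2$ number in $(0,1]$.

Moreover, every $\Pi_2$ number in $(0,1)$ is the rate of a weakly mixing
primitive substitution subshift.
\end{theorem}

All computable numbers are $\Pi_2$ numbers. Among them are the algebraic numbers
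and the numbers $e^{-\sqrt p}$ with $p$ prime, which are algebraically
independent by the Lindemann--Weierstrass theorem. The number $\sum_{k\in
H}2^{-k-1}$, with $H\subset\N$ the halting set, is also a $\Pi_2$ number. This
gives the following.

\begin{corollary}
The rates of weakly mixing primitive substitutions include all algebraic numbers
in $(0,1)$ and an infinite algebraically independent set. There is a single such
substitution for which no algorithm decides whether a given rational number is a
constant of partial rigidity.
\end{corollary}

This contrasts with the effective nature of primitive substitutions: their word
frequencies are algebraic, and topological conjugacy between them is decidable
\cite{DL}. The model for Theorem \ref{main} is the theorem of Hochman and
Meyerovitch \cite{HM}, which describes the entropies of multidimensional shifts
of finite type by a computability condition. Their proof draws computations inside
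the configurations. A one-dimensional substitution requires a different mechanism.

We build substitutions whose words of order $n$ have lengths $KQ^n+e(n)$, where
the corrections $e$ are prescribed linear recurrence sequences. A shift by $KQ^n$
moves each such word almost onto the next one, and leaves a residual shift by
$-e(n)$. If $e(n)$ is a multiple of $n$, the residual shift is large, and its
effect depends on the base $Q$ digits of $n$ itself. Digits in positions
$n_1,\dots,n_r$ leave a second residual shift of the form
$P_1(n_1)+\dots+P_r(n_r)$. We arrange that the best return times are those for
which several such sums vanish. By the solution of Hilbert's tenth problem, this
can force $n_1$ into any computably enumerable set. The iterated digit expansion
of $n_1$ then adjusts the returning mass.

Some ingredients have earlier sources. Derksen and Masser \cite{DM} encoded
Hilbert's tenth problem in sums of linear recurrences with independent indices.
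Overlaps are a standard tool for substitutions \cite{So}. The law of the residual
shift is an analogue of B\'esineau's densities \cite{Be}, which were related to
partial rigidity in \cite{R2}. We get weak mixing by Chacon's argument \cite{Ch},
and our use of coprime bases is in the spirit of \cite{SS}.

Section \ref{sec prelim} contains the preliminaries and the necessity in Theorem
\ref{main}. In Section \ref{sec lengths} we construct substitutions with
prescribed lengths, and prove an upper bound for the returning mass at all times
and an exact formula at special times. Section \ref{sec computation} selects the
lengths and computes the rate, ending with Theorem \ref{final}.

\section{Preliminaries and notation}\label{sec prelim}

\subsection{Substitution subshifts}

A substitution $\sigma$ on a finite alphabet is \emph{primitive} if some power of
it sends each letter to a word containing all letters. Its subshift
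$(X_\sigma,S)$ consists of the two-sided sequences whose finite subwords occur in
words $\sigma^k(a)$. It is minimal and has a unique invariant measure $\mu$. The
measure of a cylinder is the frequency of the corresponding word, and it can be
computed from the Perron eigenvector of an explicit integer matrix
\cite[Chapter 5]{Qu}. One always has $\delta_\sigma>0$ \cite{Da,DMR}. If
$X_\sigma$ is finite or has discrete spectrum, as for the Fibonacci substitution,
then $\delta_\sigma=1$. For $L\geq1$ and $t\in\Z$ put
\[
 D_L(t)=\mu\{x: x_{[0,L)}=x_{[t,t+L)}\}.
\]

\subsection{Returning mass along a sequence}

To avoid repeated passages to subsequences, fix a nonprincipal ultrafilter
$\omega$ on $\N$. Let $\sZ$ be the ring of integer sequences modulo equality
$\omega$-almost everywhere. Functions and relations extend coordinatewise, and
${}^*\cS$ denotes the extension of a set $\cS\subset\Z$. The elements of
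$\Z\subset\sZ$ are \emph{finite} and the others are \emph{infinite}. A
\emph{level} is a positive infinite element. We write
$\st(x/y)=\lim_\omega x_k/y_k$, and $x=o(y)$ if this limit is $0$. A sequence
with values in a finite set is almost everywhere constant, so residues modulo a
finite integer are well defined. For $t=(t_k)\in\sZ$ the \emph{returning mass} is
\[
 D(t)=\lim_{L\to\infty}\lim_\omega D_L(t_k).
\]

\begin{lemma}\label{lem D}
Let $\sigma$ be primitive with $X_\sigma$ infinite.
\begin{enumerate}[label=(\roman*)]
\item $D(0)=1$, and $\sum_{c\in\Z}D(t+c)\leq1$ for all $t\in\sZ$. In particular
$D(c)=0$ for finite $c\neq0$.
\item $\delta_\sigma=\sup\{D(t):t>0\text{ infinite}\}
=\lim_{L}\sup_{t\in\N,\,t\geq1}D_L(t)$.
\item If $D(t)>0$ and $D(t+1)>0$ for some $t$, then $\mu$ is weakly mixing.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the events defining $D_L(t_k+c)$ and $D_L(t_k+c')$ meet, then $X_\sigma$
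has a word of length $L$ and period $|c-c'|$. For fixed $c\ne c'$ and large $L$
this is impossible in an infinite minimal subshift.

(ii) Let $\lambda=\lim_\omega(\mathrm{id}\times S^{t_k})_*\mu$. This self-joining
gives mass $D(t)$ to the diagonal. By ergodicity, its restriction to the diagonal
has marginal $D(t)\mu$. If $t>0$ is infinite, $\lambda$ is also the limit along
an increasing sequence $(n_j)$. Since the marginals are fixed,
\[
 \mu(A\cap S^{-n_j}A)\to\lambda(A\times A)\geq D(t)\mu(A)
\]
for all measurable $A$. Thus $\delta_\sigma\geq D(t)$. Let $\delta'$ be the last
expression in (ii). Summing the definition of partial rigidity over the cylinders
of length $L$ gives $\delta'\geq\delta_\sigma>0$. Finally, choose $t_k\geq1$ that
maximizes $D_k$ up to $1/k$. Since $D_L$ decreases with $L$, we get
$D(t)\geq\delta'$, and $t$ is infinite by (i).

(iii) Let $f\circ S=\zeta f$ with $|f|=1$. Then
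$f(y)=(\lim_\omega\zeta^{t_k})f(x)$ for $\lambda$-almost every $(x,y)$. So
$D(t)>0$ forces $\lim_\omega\zeta^{t_k}=1$. The same holds for $t+1$, whence
$\zeta=1$.
\end{proof}

\begin{proposition}\label{prop necessity}
For every primitive $\sigma$, the rate $\delta_\sigma$ is a $\Pi_2$ number.
\end{proposition}

\begin{proof}
We may assume that $X_\sigma$ is infinite. Consider the pairs of integers $(j,L)$
with $L\geq1$ and $-1\leq j\leq L$ such that $j/L<D_L(t)$ for some $t\geq1$. They
form an infinite computably enumerable set. List it without repetition. Each $L$
occurs finitely often, so the upper limit of the fractions $j/L$ is
$\delta_\sigma$ by Lemma \ref{lem D}(ii).
\end{proof}

\subsection{Two arithmetic tools}

The Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma} says that every
computably enumerable subset of $\N$ is the projection to one coordinate of the
set of integer zeros of an integer polynomial. We use it in the following form.

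\begin{lemma}\label{lem DPRM}
For every computably enumerable $\cS\subset\N$ there is a finite system $G$ of
integer quadratic forms in variables $x_0,x_1,x_2,\dots$ with two properties.
Every integer zero of $G$ with $x_0=1$ has $x_1\in\cS$ and $x_j^2\leq x_2$ for
$j\neq2$. Conversely, for $x_1\in\cS$ there is such a zero with any sufficiently
large value of $x_2$.
\end{lemma}

\begin{proof}
Introduce variables for the partial products in a polynomial defining $\cS$, to
get equations of degree at most two. Add four unconstrained variables, and an
equation saying that a new variable $x_2$ is the sum of the squares of all the
others and of $x_0=1$. Homogenize using $x_0$. The converse follows from
Lagrange's four-square theorem.
\end{proof}

The second tool is a theorem of Evertse \cite[Corollary 1]{Ev}. Fix a finite set
of primes and an integer $k$. For $x\in\Z\setminus\{0\}$ let $x'$ be the largest
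divisor of $x$ coprime to those primes. Then only finitely many integer tuples
$(x_0,\dots,x_k)$ have greatest common divisor $1$, sum zero, no vanishing proper
nonempty subsum, and $\prod_i x_i'\leq\max_i|x_i|^{1/2}$.

Let $H\in\sZ$ be positive and infinite. Call $c\in\sZ$ \emph{$H$-small} if
$|c|^k\leq H$ for all finite $k$. For a finite set $\Pi$ of primes, a
\emph{$(\Pi,H)$-sum} is a finite sum of terms $cg$, where $c$ is $H$-small and
$g$ is a product of powers of primes in $\Pi$ with exponents in ${}^*\N$.

\begin{lemma}\label{lem separation}
If $\Pi\cap\Pi'=\emptyset$ and $x$ is both a $(\Pi,H)$-sum and a
$(\Pi',H)$-sum, then $x$ is $H$-small.
\end{lemma}

\begin{proof}
Subtract the two expressions, discard zero terms, and split the result into
minimal vanishing subsums. Suppose that a subsum contains a term $cg$ of the
first expression and a term $c'g'$ of the second. The greatest common divisor of
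its terms divides $cc'$, so it is $H$-small. Divide by it and apply Evertse's
theorem for $\Pi\cup\Pi'$ in each coordinate. The largest resulting term is
finite or bounded by the square of an $H$-small number. Hence all terms of the
subsum are $H$-small. The other subsums contribute $0$ to $x$.
\end{proof}

\section{Substitutions with prescribed lengths}\label{sec lengths}

\subsection{The construction}

Let $\cM$ be the rational span of the sequences $1,n,n^2,3^n,5^n,7^n$. It is
invariant under $n\mapsto n\pm1$. Let $\chi(e)$ be the coefficient of $7^n$ in
$e\in\cM$, and let $\cM_0$ be the integer span of $1,n,n^2,3^n,5^n$. Our letters
will be elements of $\cM$, so they can be added.

A \emph{scheme} consists of an integer $K\geq1$, a power of two $R\geq4$, and
finitely supported functions $\nu_\rho\colon\cM_0\to\QQ_{\geq0}$, for
$\rho\in\Z/R\Z$, such that
\begin{equation}\label{eq room}
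 \nu_\rho(0)+2\sum_{e\neq0}\nu_\rho(e)<1 .
\end{equation}
Indices of $\nu$, $V$ and $W$ are read modulo $R$. Put $\theta(n)=KR\,7^n$.

By \eqref{eq room}, for a suitable $v$ we can form words $V_\rho$ of length $v$
as follows. Write three zeros, then a block of $v\nu_\rho(0)$ letters $\theta$
followed by a zero. For each $e\neq0$ write $v\nu_\rho(e)$ letters $\theta+e$,
each followed by a zero. Write one letter that makes the sum of all letters
vanish, and complete with at least one zero. The letters $\theta+e$, including
$\theta$, are called \emph{tagged}. The others are \emph{plain}.

Let $\cB=\{n,n^2,3^n,5^n,7^n\}$, and let $\cE$ consist of $\pm\cB$ and the
letters of the $V_\rho$. For $e\in\cE+\Z$ write
$e(n+1)=c+\sum_{f\in\cB}c_ff(n)$. Take a word with $|c_f|$ letters $\sgn(c_f)f$
for each $f$, and otherwise zeros, whose first and last letters are both
$\sgn(\chi(e))7^n$. This is possible because $c_{7^n}=7\chi(e)$. We choose these
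words of a common length $\ell$, and depending only on $e$ modulo constants.
Adding $c$ to the last letter gives the \emph{tail} $U(e)$.

Let $Q$ be a power of two with $Q\geq R$ and $Q\geq100(v+\ell)^2$. Put
\[
 J=\lfloor(Q-\ell-1)/v\rfloor,\qquad M(n)=Q^n+R\,7^n,
\]
so that $KM(n)=KQ^n+\theta(n)$. In the word $V_\rho^J$, with positions numbered
from $0$, add the constant $d$ to the letter in position $d$ whenever that letter
is plain. Append constant letters to obtain a word $W_\rho$ of length $Q-\ell$
and sum zero. It begins with $0,1,2$. Define morphisms of length $Q$ by
\[
 \tau_n(e)=W_n\,U(e).
\]
The numbers $h_n(e)=KQ^n+e(n)$ have the property that $h_{n+1}(e)$ is the sum of
$h_n$ over the letters of $\tau_n(e)$.

Write $\tau_{[n,N)}=\tau_n\circ\dots\circ\tau_{N-1}$, and let $\cA_n$ be the set
of letters in the words $\tau_{[n,N)}(0)$, $N>n$. It depends only on $n$ modulo
$R$. It is finite, because the last letter of a tail has the form $c$ or
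$\pm7^n+c$, and such a letter ends its own tail. Every image begins with $0$, so
$\tau_{[n,n+R)}$ is a primitive substitution on $\cA_n$.

Fix $n_0$ such that $|e(n)|\leq KQ^n/2$ for all letters $e$ and all $n\geq n_0$.
On new symbols $(e,i)$, define
\[
 w_{n_0}(e)=(e,1)(e,2)\cdots(e,h_{n_0}(e)),\qquad
 w_n=w_{n_0}\circ\tau_{[n_0,n)} .
\]
Then $|w_n(e)|=h_n(e)$. Cut $w_{n_0+R}(e)$ into $h_{n_0}(e)$ pieces of length at
least two, and let $\sigma(e,i)$ be the $i$th piece. We have
$\sigma^k(w_{n_0}(e))=w_{n_0+kR}(e)$. The words $\sigma^k(e,i)$ are growing
subwords of a uniformly recurrent language, so $\sigma$ is primitive. The words
$\tau_{[n_0,n)}(0)$ and $\tau_{[n_0,n)}(1)$ differ exactly in their last letter.
Thus $X_\sigma$ has arbitrarily long words with two right extensions, and it is
infinite.

In the rest of this section $D$ refers to $\sigma$, and the constants in
$O(\cdot)$ depend only on $v$ and $\ell$.

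\subsection{Overlaps}

For a level $n$, letters $a,b\in\cA_n$ and $u\in\sZ$, put
\[
 C_n(a,b;u)=\lim_{L\to\infty}\st
 \frac{\#\{x: w_n(a)_{[x,x+L)}=w_n(b)_{[x+u,x+u+L)}\}}{KQ^n},
\]
where both windows must lie inside the words. The \emph{phase} is
$\vartheta=\st(u/KQ^n)$.

We also need random elements $\pi_a\in\cM$. Let $d_1,d_2,\dots$ be independent
and uniform in $\{0,\dots,Q-1\}$, and let $k$ be the first index with
$d_k<Q-\ell$. Put $a^{(0)}=a$. For $1\leq i<k$, let $a^{(i)}$ be the letter in
position $d_i$ of $\tau_{n-i}(a^{(i-1)})$, and let $p_i$ be the sum of the
letters of the tail that precede this position. Set
\[
 \pi_a(n)=\sum_{1\leq i<k}p_i(n-i).
\]
The same digits $d_i$ are used for all $a$.

\begin{lemma}\label{lem overlaps}
The following hold for every level $n$.
\begin{enumerate}[label=(\alph*)]
\item $\sum_{c\in\Z}C_n(a,b;u+c)\leq\max(0,1-|\vartheta|)$.
\item $C_n(a,b;u)$ depends on $a$ and $b$ only modulo constants.
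\item Write $\tau_n(a)=a_0\cdots a_{Q-1}$ and $H_a(d)=\sum_{i<d}h_n(a_i)$, and
likewise for $b$. Then
\[
 C_{n+1}(a,b;u)=\frac1Q\sum_{d,d'}C_n\bigl(a_d,b_{d'};u+H_a(d)-H_b(d')\bigr).
\]
\item Let $(y_j)_{j\in\Z}$ have the invariant law of the substitution
$\tau_{[n,n+R)}$, and let $H_0=0$, $H_{j+1}=H_j+h_n(y_j)$. If $t/Q^n$ is bounded,
then
\[
 D(t)=\E\sum_jC_n(y_0,y_j;t-H_j).
\]
\item If $u=o(Q^n)$, then $C_n(a,b;u)=\E\,D\bigl(u+\pi_a(n)-\pi_b(n)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is proved like Lemma \ref{lem D}(i); its right side is the normalized
number of available positions. If $a-a'$ is constant, then $\tau_{[n-i,n)}(a)$
and $\tau_{[n-i,n)}(a')$ differ at most in their last letter. So $w_n(a)$ and
$w_n(a')$ share a prefix of normalized length $1-Q^{-i}$ for every finite $i$,
which gives (b).

For (c) and (d), cut the two words, or a point of $X_\sigma$, into words
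$w_n(\cdot)$. For fixed $L$, the windows that cross a cut have vanishing
proportion. In (d) we use that $w_N(0)$ has length $KQ^N$ and consists of
$Q^{N-n}$ such words, so that their mean length is $KQ^n$.

Let $u=o(Q^n)$. By (a), only the terms $d=d'$ survive in (c). In particular
$C_n(a,a;u)$ is the mean of $C_{n-1}(a_d,a_d;u)$, and only $\ell$ of the $Q$
terms depend on $a$. After $i$ iterations we see that $C_n(a,a;u)$ varies with
$a$ by at most $(\ell/Q)^i$. So it does not depend on $a$, and it equals $D(u)$
by (d). For general $a,b$, iterate (c) until the position lies in $W$. There the
two letters agree, and the offset has changed by $\pi_a(n)-\pi_b(n)$. This proves
(e).
\end{proof}

Parts (d) and (e) give, for $u=o(Q^n)$,
\begin{equation}\label{eq Y}
 D(KQ^n+u)=\E\,D(u-Y(n)),\qquad Y=y_0-\pi_{y_0}+\pi_{y_1},
\end{equation}
with $y$ independent of the digits. Both $Y=0$ and $Y=1$ have positive
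probability, since $Y=y_0$ when $k=1$. By Lemma \ref{lem D}(iii) we obtain:

\begin{corollary}\label{cor wm}
The substitution $\sigma$ is weakly mixing.
\end{corollary}

\subsection{An upper bound at all times}

The constants added to the plain letters make these letters almost useless for
returns. This leads to the next estimate.

\begin{proposition}\label{prop upper}
There is $\eta=O(Q^{-1/2})$ such that, for every infinite $t$, one of the
following holds for some level $n$ and some $t'\in\sZ$:
\begin{enumerate}[label=(\Alph*)]
\item $t'\equiv t\pmod K$ and $D(t)\leq\nu_n(0)D(t')+\eta$;
\item $t=sKM(n)+t'$ with $s=\sgn t$, and
$D(t)\leq\sum_e\nu_n(e)D(t'-se(n))+\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $C^*_n(u)=\max_{a,b}C_n(a,b;u)$. In Lemma \ref{lem overlaps}(c), at most two
values of $j=d'-d$ contribute. The terms with $\max(d,d')\geq Jv$ therefore
contribute $O(1/Q)$. The remaining terms do not depend on $a,b$, so
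\begin{equation}\label{eq indep}
 C_{n+1}(a,b;u)=C^*_{n+1}(u)+O(1/Q).
\end{equation}

Group the remaining terms according to $j$ and to the class of $d$ modulo $v$.
There are at most $2v$ contributing groups, each with at most $Q/v$ terms.
Consider the positions in $[\min(d,d'),\max(d,d'))$. If one of them is plain,
then the offsets in the group differ by distinct finite constants, and the
letters agree modulo constants. By Lemma \ref{lem overlaps}(a) and (b), the sum
of the whole group is at most $1$.

If none is plain, there are three cases. The first is $j=0$. In the second,
$|j|=1$ and the letter is some $\theta+e$, which happens for $v\nu_n(e)$ classes.
In the third, $2\leq|j|\leq v$ and all the letters are $\theta$, which happens
for at most $v\nu_n(0)$ classes. Hence
\begin{equation}\label{eq star}
\begin{split}
 C^*_{n+1}(u)\leq C_n^*(u)
 &+\sum_{j=\pm1}\sum_e\nu_n(e)\,C^*_n\bigl(u-jKM(n)-je(n)\bigr)\\
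 &+\nu_n(0)\sum_{2\leq|j|\leq v}C^*_n\bigl(u-jKM(n)\bigr)+O(1/Q).
\end{split}
\end{equation}
If $|u|\geq(v+1)KQ^n$, all terms $C^*_n$ on the right vanish. Using this one
level lower gives
\begin{equation}\label{eq far}
 C^*_n(u)=O(1/Q)\quad\text{if }|u|\geq KQ^{n-1/2}.
\end{equation}
On the other hand, \eqref{eq indep} and Lemma \ref{lem overlaps}(a) and (d) give
\begin{equation}\label{eq near}
 C^*_n(u)=D(u)+O(Q^{-1/2})\quad\text{if }|u|\leq KQ^{n-1/2}.
\end{equation}
In both cases $C_n^*(u)\leq D(u)+O(Q^{-1/2})$.

Now choose $n$ with $KQ^{n-1/2}\leq|t|\leq KQ^{n+1/2}$. By \eqref{eq near},
$D(t)=C^*_{n+1}(t)+O(Q^{-1/2})$. Apply \eqref{eq star}. By \eqref{eq far}, all
terms are $O(1/Q)$ except those belonging to at most one value $j\neq0$, which
has the sign of $t$. If $|j|=1$ we get (B). If $|j|\geq2$, or if there is no such
$j$, we get (A).
\end{proof}

\subsection{Times with no returning mass}

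To compute a rate exactly we must remove the error $\eta$ at the relevant times.
Let $\cG$ be the set of elements of $\sZ$ of the form
\begin{equation}\label{eq G}
 c+\sum_{i=1}^k\bigl(s_iKQ^{l_i}+Y_i(l_i)\bigr),
\end{equation}
where $k\geq0$ and $c$ are finite, $s_i\in\QQ\setminus\{0\}$, $Y_i\in\cM$, and
$l_1>\dots>l_k$ are levels with infinite differences. If $k\geq1$, this number is
$(s_1K+o(1))Q^{l_1}$.

\begin{proposition}\label{prop support}
If $t\notin\cG$, then $D(t)=0$.
\end{proposition}

\begin{proof}
An \emph{overlap} is a tuple $O=(n,a,b,u)$ with $|\vartheta|<1$. Its
\emph{profile} is the function $f_O(c)=C_n(a,b;u+c)/(1-|\vartheta|)$ on $\Z$. It
satisfies $\|f_O\|_1\leq1$. By Lemma \ref{lem overlaps}(c), $f_O$ is a convex
combination of the profiles of its suboverlaps of level $n-1$. A suboverlap of
phase $\vartheta'$ has weight $(1-|\vartheta'|)/(Q(1-|\vartheta|))$.

Call $O$ \emph{central} if $1/(2Q)<|\vartheta|\leq1/2$. Call it \emph{wild} if
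$u$ is not of the form $sKQ^n+Y(n)+g$ with $s\in\QQ$, $Y\in\cM$, $g\in\cG$ and
$g=o(Q^n)$. Suboverlaps of a wild overlap are wild.

\emph{Step 1.} Let $t\notin\cG$. Then $t$ is infinite, and we can choose $n$ with
$1/(2Q)<|\st(t/KQ^n)|\leq1/2$. By Lemma \ref{lem overlaps}(d), $D(t+\cdot)$ is a
convex combination of profiles of level $n$. They are wild, since otherwise $t$
would have the form \eqref{eq G} with $l_1=n$. Those with $j=0$ are central and
have total weight at least $1/2$. It is thus enough to prove that wild profiles
vanish.

\emph{Step 2.} We claim that every wild profile is a countable convex combination
of wild profiles in which the central ones have weight at least $1/(8Q)$.

If $\vartheta=0$, Lemma \ref{lem overlaps}(e) expresses $f_O$ as an average of
functions $D(t+\cdot)$ with $t\notin\cG$, and Step 1 gives weight at least $1/2$.
If $0<|\vartheta|\leq1/2$, subdivide $i\geq0$ times, where
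$1/(2Q)<Q^i|\vartheta|\leq1/2$. The suboverlaps with $d=d'$ at each step are
central and have weight at least $1/2$. If $|\vartheta|>1/2$, subdivide $i$
times, where $2\leq Q^i(1-|\vartheta|)<2Q$. Some suboverlap then has phase at
most $1/2$ in absolute value, and so has weight at least $1/(4Q)$. Apply the
previous cases to it.

\emph{Step 3.} Let $O$ be central and let $j$ be an integer nearest to
$Q\vartheta$, so that $1\leq|j|\leq Q/2$. Consider the two suboverlaps with
$d'-d=j$ and $\min(d,d')\in\{0,v\}$. They have the same weight, which is at least
$1/(2Q)$. Their letters agree modulo constants. Since position $0$ is plain,
their offsets differ by a constant $c$ with $1\leq|c|\leq vQ$. By Lemma
\ref{lem overlaps}(b), their profiles are translates of one another by $c$.

\emph{Step 4.} Let $\Gamma$ be the supremum of $\|f\|_2$ over wild profiles. Let
$\Gamma'\leq\Gamma$ be the supremum of $\frac12\|f+f(\cdot+c)\|_2$ over the pairs
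of wild profiles $f,f(\cdot+c)$ with $1\leq|c|\leq vQ$. Steps 2 and 3 give
$\Gamma\leq(1-w)\Gamma+w\Gamma'$ with $w=1/(8Q^2)$. So $\Gamma'=\Gamma$. By the
parallelogram law, there are a fixed $c\neq0$ and wild profiles $f_i$ with
$\|f_i\|_2\to\Gamma$ and $\|f_i-f_i(\cdot+c)\|_2\to0$. For every $k\geq1$,
summing along $k$ terms of a progression of difference $c$ gives
\[
 k\|f_i\|_\infty\leq1+k^2\|f_i-f_i(\cdot+c)\|_\infty .
\]
Therefore $\|f_i\|_2^2\leq\|f_i\|_\infty\to0$, and $\Gamma=0$.
\end{proof}

\begin{corollary}\label{cor dead}
Let $F$ be an infinite $(\{3,5\},|F|)$-sum, and let $(n_i)$ be a finite, possibly
empty, family of levels with $Q^{n_i}/|F|$ bounded. Then
$D\bigl(F+\sum_iKM(n_i)\bigr)=0$.
\end{corollary}

\begin{proof}
Otherwise the argument of $D$ has the form \eqref{eq G}, with every $Q^{l_i}/|F|$
bounded. Polynomials in the $l_i$ are then $|F|$-small, and $5^{l_i}=o(F)$. In
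the resulting equation, move the terms involving powers of $Q$ or of $7$ to one
side, and clear the finite denominators. We obtain a finite nonzero multiple of
$(1+o(1))F$ that is both a $(\{2,7\},|F|)$-sum and a $(\{3,5\},|F|)$-sum. This
contradicts Lemma \ref{lem separation}.
\end{proof}

\subsection{An exact formula at special times}

Put $\varphi=(Q-\ell)/(Q-1)$ and $\kappa=\varphi Jv/Q$. Define rational weights
\[
 \nu'_\rho(e)=\kappa\,\nu_\rho(e)\quad(e\neq0),\qquad
 \nu'_\rho(0)=\frac JQ\max\bigl(0,\,v\nu_\rho(0)-1+\varphi\bigr).
\]
They converge to $\nu_\rho$ as $Q\to\infty$.

\begin{proposition}\label{prop exact}
Let $n$ be a level and $t'=F+\sum_iKM(n_i)$. Assume that $F=o(Q^n)$ is a
$(\{3,5\},2^n)$-sum, and that the $n_i$ are finitely many levels with $n-n_i$
positive and infinite. Then
\[
 D(KM(n)+t')=\sum_e\nu'_n(e)\,D(t'-e(n)).
\]
\end{proposition}

\begin{proof}
By \eqref{eq Y}, the left side is $\E\,D(t'+\theta(n)-Y(n))$.

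Suppose that $\chi(Y)\neq KR$ and $D(t'+\theta(n)-Y(n))>0$. Then
$t'+\theta(n)-Y(n)$ has the form \eqref{eq G}. It is $o(Q^n)$, so all $n-l_i$ are
positive and infinite. Collect the multiples of powers of $7$ on one side. Their
sum is $(KR-\chi(Y)+o(1))7^n$. After clearing denominators, it is both a
$(\{7\},2^n)$-sum and a $(\{2,3,5\},2^n)$-sum. This contradicts Lemma
\ref{lem separation}. So only the event $\chi(Y)=KR$ contributes, and we now
describe that event.

If $\chi(a)=0$ then $\chi(\pi_a)=0$, and if $a$ is constant then $\pi_a=0$.
Suppose $\chi(a)\neq0$. The nonzero values of $\chi$ on $U(a)$ have the sign of
$\chi(a)$, and $\chi$ is nonzero on the first and last letters. The last letters
ensure that $\chi(\pi_a)=\xi_a\chi(a)$ with $0\leq\xi_a<1$. The first letters
ensure that $\xi_a=0$ exactly when $d_i=Q-\ell$ for all $i<k$. This event has
probability $\varphi$, and on it $\pi_a=0$. Setting $\xi_a=0$ when $\chi(a)=0$,
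we have
\[
 \chi(Y)=(1-\xi_{y_0})\chi(y_0)+\xi_{y_1}\chi(y_1).
\]

Tagged letters have $\chi=KR\geq4$, and all other letters have $\chi\leq1$. So
$\chi(Y)=KR$ requires $y_0$ or $y_1$ to be tagged. By the construction of $W_n$,
there are three cases.
\begin{itemize}
\item $y_0=y_1=\theta$. Then $Y=\theta$.
\item $y_0$ is constant and $y_1$ is tagged. Then $\chi(Y)<KR$.
\item $y_0=\theta+e$ and $y_1$ is constant. Then $\chi(Y)=KR$ with conditional
probability $\varphi$, and in that case $Y=\theta+e$.
\end{itemize}
Each position of $W_n$ has frequency $1/Q$. Hence on the event $\chi(Y)=KR$ the
variable $Y$ takes the values $\theta+e$, with probabilities $\nu'_n(e)$.
\end{proof}

\begin{remark}\label{rmk constants}
Suppose that we change the constant terms of the nonzero elements in the support
of each $\nu_\rho$, keeping them distinct and nonzero. Then we may keep the same
$v$, $\ell$, $Q$ and $\eta$, and the weights $\nu'_\rho$ keep their values.
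\end{remark}

\section{Computation of the partial rigidity rate}\label{sec computation}

\subsection{Equations between levels}

We first rewrite Lemma \ref{lem DPRM} in a form that a scheme can test.

\begin{lemma}\label{lem equations}
Let $\cS\subset\N$ be computably enumerable. There are integers $r,A\geq3$ with
the following property. For all $R>r$ and $\fc\in\N$ there are $P_{i,a}\in\cM_0$,
for $1\leq i\leq r$ and $1\leq a\leq A$, which depend on $\fc$ only through their
constant terms and satisfy (i)--(iii) below. Here a \emph{solution} is a tuple of
levels with $n_i\equiv i\pmod R$ and $\sum_iP_{i,a}(n_i)=0$ for all $a$.
\begin{enumerate}[label=(\roman*)]
\item A level $n_1\equiv1\pmod R$ extends to a solution if and only if
$3^{n_1}+\fc\in{}^*\cS$.
\item In a solution, $n_1$ is the smallest level, and $n_i-n_j$ is infinite for
$i\neq j$.
\item For a solution, let $F$ be a $\Z$-linear combination of $1$ and the numbers
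$P_{i,a}(n_i)$. If $F$ is infinite, then $|F|\geq3^{n_1}/2$ and $F$ is a
$(\{3,5\},|F|)$-sum.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $G$ from Lemma \ref{lem DPRM}. Consider the following equations in
$n_1,n_2,n_3$ and in auxiliary unknowns $u,z,\Omega,\xi_j,\xi'_j$:
\begin{gather*}
 u=3^{n_1}+\fc,\qquad z=3^{n_2},\qquad n_3=3+Rz,\\
 \xi_0=3^{n_3},\qquad \xi'_0=5^{n_3},\qquad \Omega=(\xi_0')^2,\\
 \xi_j\xi_0'=\xi_j'\xi_0,\qquad \xi_1=u\xi_0,\qquad \xi_2=z\xi_0,\qquad G(\xi)=0.
\end{gather*}
Put $Z=3^{n_3}$ and $Z'=5^{n_3}$. These are coprime. So the last line says that
$\xi_j=x_jZ$ and $\xi_j'=x_jZ'$, where $x$ is an integer zero of $G$ with
$(x_0,x_1,x_2)=(1,u,z)$. In particular $|x_j|\leq z$ and $u^2\leq z$.

List the auxiliary unknowns other than $\Omega$ as $\zeta_1,\dots,\zeta_s$. Make
the invertible integer change of variables $g_0=\Omega$,
$g_j=\zeta_j+3^j\Omega$. Introduce $n_4,\dots,n_r$ so that the numbers
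$(n_i-i)/R$ run through the $g_j$ and the sums $g_j+g_l$ with $j<l$, and add the
linear equations that define these sums. Replace $2g_jg_l$ by
$(g_j+g_l)^2-g_j^2-g_l^2$. After multiplication by $2R^2$, each equation takes
the form $\sum_iP_{i,a}(n_i)=0$. Here $P_{1,a}$ and $P_{2,a}$ involve only
$1,3^n$, while $P_{3,a}$ involves only $1,n,3^n,5^n$, and the others are
polynomials of degree at most two. The numbers $r,A$ depend only on $G$, and
$\fc$ occurs only in a constant term.

Suppose that $n_1$ is a level and the equations hold. Then $n_2\geq2n_1$ and
$n_3>3^{n_2}$. Also $n_3=o(\Omega)$ and $\zeta_j=o(\Omega)$. Since the numbers
$3^j$ and $3^j+3^l$ are distinct, $n_4,\dots,n_r$ are asymptotic to distinct
positive multiples of $\Omega$. So all the $n_i$ are levels and (ii) holds. Part
(i) follows from Lemma \ref{lem DPRM}, applied in each coordinate with a large
$n_2\equiv2\pmod R$.

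In (iii), $F$ is a polynomial with coefficients in $\Z$ in
$3^{n_1},z,x_jZ,x_jZ'$. Regard it as a polynomial in $Z,Z'$. Its coefficients are
then bounded by a finite power of $z$, and $z\leq n_3$. Distinct monomials in
$Z,Z'$ differ by a factor exponential in $n_3$. So if a nonconstant monomial has
a nonzero coefficient, then $|F|\geq Z/2$ and (iii) holds. Otherwise $F$ is a
polynomial with coefficients in $\Z$ in $3^{n_1},3^{n_2}$. It is then a finite
constant plus a multiple of $3^{n_1}$, and (iii) holds again.
\end{proof}

\subsection{Choice of the scheme}\label{sec choice}

Fix $\alpha=\limsup_k\alpha_k\in(0,1)$, with $(\alpha_k)$ a computable sequence
of rationals. Fix an integer $B\geq12/\alpha$, put $q=2/B$, and fix a rational
$\gamma$ with $0<\gamma\leq(1-\alpha)/4$.

\emph{The enumerable set.} The set $\cS$ has to refer to the weights $\nu'$,
which can only be chosen after $\cS$. We therefore encode all possible weights at
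once. Let $\fc\in\N$ run through an effective enumeration of the tuples
\begin{equation}\label{eq code}
 (Q,R,r;\ q',s_0,\dots,s_B,p_0,p_1)
\end{equation}
of three positive integers and $B+4$ rationals. Given $\fc$ and $k\geq1$, let
$(d_1,\dots,d_k)$ be the lexicographically first word in $\{0,\dots,B\}^k$ for
which
\begin{equation}\label{eq value}
 p_0+p_1\sum_{g=1}^k(q')^{g-1}s_{d_g}
\end{equation}
is closest to $\alpha_k$. Call this value $\alpha(\fc,k)$. With
$M(n)=Q^n+R7^n$, define
\begin{equation}\label{eq tower}
 N_{k+1}=1,\qquad N_g=r+1+d_g+M(N_{g+1}),\qquad n(\fc,k)=1+M(N_1).
\end{equation}
The set
\[
 \cS=\{3^{n(\fc,k)}+\fc:\ \fc\in\N,\ k\geq1,\ \fc<3^{n(\fc,k)}\}
\]
is computably enumerable. A number $3^n+\fc$ with $\fc<3^n$ determines $n$ and
$\fc$. So for finite $\fc$ and a level $n$, we have $3^n+\fc\in{}^*\cS$ if and
only if $n=n(\fc,k)$ for some infinite $k$.

\emph{The letters.} Take $r,A$ from Lemma \ref{lem equations} and a power of two
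$R>r+B+1$. Take the corresponding $P_{i,a}$, with $\fc$ still unspecified. Let
\[
 \cT=\{-A,\dots,A\},\qquad m=|\cT|,\qquad \cT^+=\cT\cup\{*\}.
\]
Put $P_{i,0}=0$ and $P_{i,-a}=-P_{i,a}$. Put $P_{1,*}(n)=1-n$, and $P_{i,*}=0$
for $i>1$.

Choose distinct primes $K_1,\dots,K_r>2(m+1)$, and let $K$ be their product.
Choose multiples $\lambda_{i,a}$ of $K/K_i$ whose residues modulo $K_i$ run
through $1,\dots,m+1$ as $a$ runs through $\cT^+$. Set
\[
 e_{i,a}=KP_{i,a}+\lambda_{i,a},\qquad \lambda_a=\sum_{i=1}^r\lambda_{i,a}.
\]

\emph{The weights.} Let $\beta>0$ be a rational, sufficiently small in terms of
$\alpha,r,m$. From now on the constants in $O(\cdot)$ depend only on these three
numbers. Put $\varepsilon=\beta^{r+1}$ and $\Delta=\varepsilon\beta^r$. Choose a
rational $p$ with
\begin{equation}\label{eq p}
 p+\Delta m<\alpha<p+\Delta(m+\gamma q).
\end{equation}
The scheme is given by the following table. All other weights are zero.
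\[
\begin{array}{c|c|c}
 \text{residue }\rho & e & \nu_\rho(e)\\ \hline
 0 & 0 & p\\
 0 & -Kn-\lambda_a\quad(a\in\cT) & \varepsilon\\
 0 & -Kn-\lambda_* & \gamma\varepsilon\\ \hline
 i\in\{1,\dots,r\} & e_{i,a}\quad(a\in\cT^+) & \beta\\ \hline
 r+1+d\quad(0\leq d\leq B) & 0 & dq^2\\
 r+1+d\quad(0\leq d\leq B) & -K(n-r-1-d) & q
\end{array}
\]
For small $\beta$, condition \eqref{eq room} holds, and every $\nu_\rho$ with
$\rho\neq0$ has total mass at most $\alpha/2<p$.

\emph{The length and the code.} By Remark \ref{rmk constants}, we can choose $Q$
before $\fc$. Put
\[
 q'=\kappa q,\qquad s_d=\nu'_{r+1+d}(0),\qquad
 p_0=\nu_0'(0)+\kappa^{r+1}\Delta m,\qquad p_1=\kappa^{r+1}\Delta\gamma,
\]
and $\bar s=s_B/(1-q')$. We have $s_0=0$. As $Q\to\infty$, $s_d\to dq^2$ and
$\bar s\to2q/(1-q)$. Using \eqref{eq p}, fix $Q>4r$ so large that
\begin{equation}\label{eq Q}
 \eta\leq\beta\Delta,\qquad 0<s_{d+1}-s_d\leq q'\bar s\quad(0\leq d<B),\qquad
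 p_0<\alpha<p_0+p_1\bar s .
\end{equation}
Finally, let $\fc$ be the code of the resulting tuple \eqref{eq code}. The
substitution $\sigma$ is now determined.

By \eqref{eq Q}, the intervals $s_d+q'[0,\bar s]$ have union $[0,\bar s]$. So the
numbers \eqref{eq value} lie in $[p_0,p_0+p_1\bar s]$ and become dense in it as
$k\to\infty$. Thus $\alpha(\fc,k)$ differs from the point of this interval
nearest to $\alpha_k$ by a quantity tending to $0$. Since $\alpha$ lies in the
interval,
\begin{equation}\label{eq limsup}
 \limsup_{k\to\infty}\alpha(\fc,k)=\alpha .
\end{equation}

\subsection{Upper bounds}

For $t\in\sZ$ let $I(t)=\{i:K_i\nmid t\}$.

\begin{lemma}\label{lem tests}
The following hold for $t\in\sZ$.
\begin{enumerate}[label=(\roman*)]
\item If $t\neq0$, then $D(t)\leq\alpha+O(\beta)$.
\item If $|I(t)|\geq j$, then $D(t)\leq\beta^j(1+O(\beta))$.
\item Let $a\in\cT$, $I\subset\{1,\dots,r\}$ and
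$t\equiv\sum_{i\in I}\lambda_{i,a}\pmod K$. Then
$D(t)\leq\beta^{|I|}(\alpha+O(\beta))$, unless
\begin{equation}\label{eq pass}
 t=\sum_{i\in I}\bigl(KM(n_i)+e_{i,a}(n_i)\bigr)
 \quad\text{for some levels }n_i\equiv i\pmod R.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Finite $t\neq0$ have $D(t)=0$, and the claims are clear for $t=0$. For infinite
$t$ we use Proposition \ref{prop upper}. Part (i) follows because every
$\nu_\rho$ has total mass at most $\alpha+O(\varepsilon)$.

(ii) Let $\Gamma_j=\sup\{D(t):|I(t)|\geq j\}$, so that $\Gamma_0=1$. Let
$|I(t)|\geq j\geq1$. Suppose that (A) holds, or that (B) holds with the residue
of $n$ outside $\{1,\dots,r\}$. Apart from terms of total weight
$O(\varepsilon)$, the arguments of $D$ on the right are congruent to $t$ modulo
$K$. So
\begin{equation}\label{eq neutral}
 D(t)\leq\alpha\Gamma_j+O(\beta^{r+1}).
\end{equation}
Otherwise (B) holds with $n\equiv i\in\{1,\dots,r\}$. The numbers
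$t'-se_{i,a}(n)$, $a\in\cT^+$, are congruent to $t$ modulo $K/K_i$, and at most
one of them is divisible by $K_i$. So
$D(t)\leq\beta\Gamma_{j-1}+m\beta\Gamma_j+\eta$. Taking the supremum gives
\[
 \Gamma_j\leq\max\Bigl(O(\beta^{r+1}),\
 \frac{\beta\Gamma_{j-1}+\eta}{1-m\beta}\Bigr),
\]
and (ii) follows by induction on $j\leq r$.

(iii) We use induction on $j=|I|$. The case $j=0$ is (i). Let $j\geq1$, and
suppose that \eqref{eq pass} fails. Note that $I(t)=I$. If \eqref{eq neutral}
applies, we are done by (ii). Otherwise (B) holds with
$n\equiv i\in\{1,\dots,r\}$. The set $I(t'-se_{i,a'}(n))$ contains $I$ unless
$i\in I$, $s=1$ and $a'=a$. The terms for which it contains $I$ contribute
$O(\beta^{j+1})$ by (ii). The exceptional term, if present, is
$\beta D(t-KM(n)-e_{i,a}(n))$. Its argument satisfies the congruence for
$I\setminus\{i\}$ but not \eqref{eq pass}, so the induction hypothesis applies.
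\end{proof}

Put $\Lambda=p+\Delta\bigl(m-\frac{1-\alpha}2\bigr)$. By \eqref{eq p} and
\eqref{eq Q}, we have $p+\eta<\Lambda<\alpha$.

\begin{proposition}\label{prop sound}
If $t>0$ is infinite and $D(t)>\Lambda$, then there is a solution
$(n_1,\dots,n_r)$ such that
\begin{equation}\label{eq best}
 t=KM(N),\qquad N=M(n_1)+\dots+M(n_r).
\end{equation}
\end{proposition}

\begin{proof}
In Proposition \ref{prop upper}, case (A) gives $D(t)\leq p+\eta$. So does case
(B) with a nonzero residue. Hence $t=KM(N)+t'$ for a level $N\equiv0\pmod R$, and
\[
 D(t)\leq pD(t')+\varepsilon\sum_{a\in\cT}D(t'+KN+\lambda_a)
 +\gamma\varepsilon D(t'+KN+\lambda_*)+\eta .
\]
If $t'\neq0$, Lemma \ref{lem tests}(i) bounds this by $p\alpha+O(\beta)<p$. So
$t'=0$. Suppose that for some $a\in\cT$ the number $KN+\lambda_a$ is not of the
form \eqref{eq pass} with $I=\{1,\dots,r\}$. Then Lemma \ref{lem tests}(ii) and
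(iii) give
\[
 D(t)\leq p+\Delta\bigl(m-1+\alpha+\gamma+O(\beta)\bigr)\leq\Lambda,
\]
a contradiction. So for each $a\in\cT$ there are levels $n_{i,a}\equiv i\pmod R$
with
\begin{equation}\label{eq N}
 N=\sum_{i=1}^r\bigl(M(n_{i,a})+P_{i,a}(n_{i,a})\bigr).
\end{equation}

We show that these levels do not depend on $a$. Add \eqref{eq N} for $a$ and for
$-a$, and subtract twice \eqref{eq N} for $0$. Suppose that some level occurs in
one or two of the three equations but not in all, and let $n$ be the largest such
level. The terms of the higher levels cancel, since a level determines its index
$i$ and $P_{i,a}+P_{i,-a}=0=P_{i,0}$. The coefficient of $Q^n$ is a nonzero
integer. The remaining terms have total size at most $4rQ^{n-1}+o(Q^n)$. This is
impossible because $Q>4r$.

Thus $n_{i,a}=n_{i,0}=:n_i$. Now \eqref{eq N} for $a=0$ gives \eqref{eq best},
and for the other $a$ it shows that $(n_i)$ is a solution.
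\end{proof}

\subsection{A substitution with prescribed rate}

\begin{proposition}\label{prop value}
Let $(n_1,\dots,n_r)$ be a solution with $n_1=n(\fc,k)$ for an infinite $k$, and
let $t$ be given by \eqref{eq best}. Then $D(t)=\st\alpha(\fc,k)$.
\end{proposition}

\begin{proof}
Let $d_g$ and $N_g$ be as in \eqref{eq tower}. Note that $R$ divides $M(n)$ for
$n\geq1$. So for finite $g$, the number $N_g$ is a level of residue $r+1+d_g$.
For finite $c$, Proposition \ref{prop exact} gives
\[
 D(KM(N_g)+c)=s_{d_g}D(c)+q'D(KM(N_{g+1})+c).
\]
We iterate this. Since $q'<1$ and $n_1-1=M(N_1)$, we get
\begin{equation}\label{eq digits}
 D(K(n_1-1)+c)=xD(c),\qquad x=\sum_{g=1}^\infty(q')^{g-1}s_{d_g}.
\end{equation}

Next fix $a\in\cT^+$. We compute $D(KN+\lambda_a)$ by removing the terms
$KM(n_i)$ in decreasing order of the levels. At each stage the arguments of $D$
have the form
\[
 F+\sum_{i\in I}KM(n_i),\qquad F=\lambda_a-\sum_{i\notin I}e_{i,a_i}(n_i),
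\]
where $I$ indexes the remaining levels and $a_i\in\cT^+$. As long as
$I\neq\emptyset$ we have $1\in I$, so Lemma \ref{lem equations}(iii) applies to
$F$. Let $n_j$ be the largest remaining level. If $F$ is not $o(Q^{n_j})$, the
term vanishes by Corollary \ref{cor dead}. If $F=o(Q^{n_j})$, then $F$ is a
$(\{3,5\},2^{n_j})$-sum. By Lemma \ref{lem equations}(ii), Proposition
\ref{prop exact} then applies, and each choice of $a_j$ receives the weight
$\kappa\beta$.

After $r$ steps, the argument is $F'$ if $a_1\neq*$, and $F'+K(n_1-1)$ if
$a_1=*$. In both cases $F'$ is as in Lemma \ref{lem equations}(iii), and
\[
 F'\equiv\lambda_a-\sum_i\lambda_{i,a_i}\pmod K .
\]
If $F'$ is infinite, then $n_1$ is $|F'|$-small, and the term vanishes by
Corollary \ref{cor dead}. If $F'$ is finite, Lemma \ref{lem D}(i) and
\eqref{eq digits} show that the term vanishes unless $F'=0$. By the congruence,
this forces $a_i=a$ for all $i$.

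Conversely, the choice $a_i=a$ gives $F'=0$, because $(n_i)$ is a solution. It is
not discarded along the way: the intermediate $F$ is finite if $a=*$, and equals
$\sum_{i\in I}e_{i,a}(n_i)=o(Q^{n_j})$ if $a\in\cT$. Therefore
\[
 D(KN+\lambda_a)=(\kappa\beta)^r\quad(a\in\cT),\qquad
 D(KN+\lambda_*)=(\kappa\beta)^rx .
\]
Finally, $N\equiv0\pmod R$. Proposition \ref{prop exact} at the level $N$ gives
\[
 D(t)=\nu_0'(0)+\kappa\varepsilon(\kappa\beta)^r(m+\gamma x)
 =p_0+p_1x=\st\alpha(\fc,k).\qedhere
\]
\end{proof}

\begin{theorem}\label{final}
Let $\alpha\in(0,1)$ be a $\Pi_2$ number. The substitution $\sigma$ defined in
Section \ref{sec choice} is primitive and weakly mixing, and
$\delta_\sigma=\alpha$.
\end{theorem}

\begin{proof}
Primitivity was checked in the construction, and weak mixing is Corollary
\ref{cor wm}. By Lemma \ref{lem equations}(i) and the definition of $\cS$, the
first coordinates of the solutions are exactly the levels $n(\fc,k)$ with $k$
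infinite. The numbers $\st\alpha(\fc,k)$, for $k$ infinite, are the limit points
of the sequence $(\alpha(\fc,k))_{k\geq1}$. By \eqref{eq limsup}, the largest of
them is $\alpha$.

By Proposition \ref{prop value}, the maximum of $D$ over the times
\eqref{eq best} is therefore $\alpha$. By Proposition \ref{prop sound}, every
other positive infinite time has $D(t)\leq\Lambda<\alpha$. Lemma \ref{lem D}(ii)
gives $\delta_\sigma=\alpha$.
\end{proof}

Theorem \ref{main} follows from Proposition \ref{prop necessity}, Theorem
\ref{final}, and the Fibonacci substitution for the value $1$.

\begin{remark*}
Our examples are towers, with a locally constant height function, over
constant-length substitution subshifts. They are not themselves of constant
length, so Theorem \ref{main} does not describe the smaller set of rates studied
in \cite{R2}. Their alphabets are very large, since they contain a system of
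equations for $\cS$. It would be interesting to know how many letters are needed
for an uncomputable rate, and whether the condition $\delta_\sigma=1$ is
decidable.
\end{remark*}

\end{document}
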